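\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Permutation Representations on Simplicial Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley asked whether the total cohomology of a complete simplicial toric variety is a permutation representation of every finite group acting properly on its fan. We answer this affirmatively for all reflection groups, for all elementary abelian $2$-groups, and for all groups in dimension at most three. Neither smoothness nor projectivity is assumed. For elementary abelian $2$-groups, and for abelian $p$-groups acting regularly, each cohomology group separately is a permutation representation. As applications, we extend Stanley's lower bound theorem for centrally symmetric spheres to arbitrary groups of sign changes, and answer a question of Gong for non-degenerate $W$-symmetric polytopes. We do not settle Stanley's question for arbitrary groups.
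\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cohomology of a toric variety is a standard tool for counting the faces of a fan. When the fan has a finite group of symmetries, the cohomology is a representation of that group, and restrictions on the representation become inequalities among face numbers. The basic example is the fan of Weyl chambers, studied by Procesi \cite{Pro}, Dolgachev--Lunts \cite{DL} and Stembridge \cite{Ste}. Stembridge found, by a case-by-case analysis, that in this example the ungraded cohomology is always a permutation representation. Stanley then asked whether the same is true for every rational complete simplicial fan with a \emph{proper} action of a finite group \cite[Question 11.1]{Ste}.

Two further cases are known. Browder treated cyclic groups (see \cite[Section 1]{GQSX}). Recently Gui--Qin--Shen--Xiong \cite{GQSX} treated smooth projective fans, for all actions. They deform the cohomology ring to a factor of the Jacobian ring of the mirror potential, and obtain the permuted set from critical points. For a singular fan the potential has too many critical points, and for a non-projective fan the deformation is not available.

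In this paper we treat several classes of groups on fans that may be singular and non-projective. The main construction works with the Stanley--Reisner ring, before dividing by a system of parameters. This ring has an obvious permuted basis, namely its monomials. We adjoin variables so that the parameters can be chosen to be permuted as well. In characteristic $p$ we then split off the quotient, one degree at a time, as a direct summand.

\subsection{Main results}

Let $G$ be a finite group acting linearly on a real vector space $V$ of dimension $n$, and let $\Sigma$ be a $G$-invariant complete simplicial fan in $V$. Choose a $G$-invariant set of ray generators $v_\rho$. A linear form $m\in V^*$ defines the element $\sum_\rho m(v_\rho)x_\rho$ of the Stanley--Reisner ring $\R[\Sigma]$. Put
\[
A(\Sigma)=\bigoplus_{i=0}^n A^i(\Sigma):=\R[\Sigma]/(V^*),
\]
and let $\chi_\Sigma$ be the character of $G$ on $A(\Sigma)$. When $G$ preserves a lattice for which $\Sigma$ is rational, $A^i(\Sigma)\cong H^{2i}(X_\Sigma;\R)$ by \cite[Section 12.4]{CLS}.

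\begin{defn}
The action of $G$ on $\Sigma$ is \emph{proper} if it satisfies (P), and \emph{regular} if it satisfies (R).
\begin{enumerate}
\item[(P)] An element of $G$ that maps a cone to itself fixes that cone pointwise.
\item[(R)] No cone contains two distinct rays from one $G$-orbit.
\end{enumerate}
\end{defn}

\begin{example}\label{ex:regular}
Condition (R) implies (P), and it holds for the barycentric subdivision of any invariant fan. If $G$ is an elementary abelian $2$-group, the two conditions are equivalent. Indeed, if $\rho$ and $g\rho$ lie in a common cone and $g^2=1$, then $g$ preserves the face that they span, and (P) gives $g\rho=\rho$.
\end{example}

Our answer to Stanley's question is the following.

\begin{thm}\label{thm:main}
Suppose that $G$ preserves a lattice in $V$ and acts properly on $\Sigma$. Then $A(\Sigma)$ is a permutation representation of $G$ in each of the following cases.
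\begin{enumerate}
\item[(a)] $G$ is generated by reflections.
\item[(b)] $G$ is an elementary abelian $2$-group.
\item[(c)] $G$ is abelian, at most one of its Sylow subgroups is non-cyclic, and the action is regular.
\item[(d)] $G$ acts freely on $V\smallsetminus\{0\}$.
\item[(e)] $n\le 3$.
\end{enumerate}
\end{thm}

In general the grading must be forgotten, even for fans of Weyl chambers \cite{Ste}. For the $p$-groups in (b) and (c) it can be kept.

\begin{thm}\label{thm:graded}
Let $G$ be an abelian $p$-group that preserves a lattice and acts regularly on $\Sigma$. Then every $A^i(\Sigma)$ is a permutation representation. In particular this holds for every proper action of an elementary abelian $2$-group.
\end{thm}

The proof also yields inequalities that involve non-cyclic subgroups, which the character does not see. For $K\le G$, the cones of $\Sigma$ contained in $V^K$ form a complete fan $\Sigma^K$ (Lemma \ref{lem:char}). Let $h_K(t)$ be its $h$-polynomial and $f(K)=h_K(1)$ its number of maximal cones. Both are $1$ if $V^K=0$.

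\begin{cor}\label{cor:lbt}
Let an elementary abelian $2$-group $G$ act properly on $\Sigma$, and write $|K|=2^{r(K)}$. Then every coefficient of
\[
\sum_{K\le G}(-1)^{r(K)}\,2^{\binom{r(K)}{2}}\,(1+t)^{\,n-\dim V^K}\,h_K(t)
\]
is a nonnegative multiple of $|G|$.
\end{cor}

For reflection groups there is an explicit formula. Let $W$ be a finite real reflection group acting properly on $\Sigma$. We shall see that $\Sigma$ subdivides the chambers. For a set $J$ of simple reflections, let $\tau_J$ be the face of the closed fundamental chamber fixed by $J$, and let $a_J$ be the number of cones of $\Sigma$ of full dimension in $\tau_J$. Let $\chi_J$ be the character attached to the Coxeter fan of the parabolic subgroup $W_J$ in $V/V^{W_J}$.

\begin{thm}\label{thm:refl}
The integers $\ell_J:=\sum_{J'\supseteq J}(-1)^{|J'\smallsetminus J|}a_{J'}$ are nonnegative, and
\[
\chi_\Sigma=\sum_J \ell_J\,\Ind_{W_J}^W\chi_J .
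\]
\end{thm}

Gong \cite[Question 2]{Gong} asked for which $W$-symmetric polytopes the algebra $A(\Sigma)$ of the normal fan is a permutation representation. Theorem \ref{thm:refl} decides this for the non-degenerate ones.

\begin{cor}\label{cor:gong}
Let $\Sigma$ be the normal fan of a simple $W$-invariant polytope with no vertex on a reflecting hyperplane. Then $A(\Sigma)$ is a permutation representation of $W$ if and only if $W$ is crystallographic.
\end{cor}

\subsection{Examples}

Two examples illustrate the case of elementary abelian $2$-groups.

\subsubsection{Groups of order two and four}
For $G=\{\pm1\}$, Corollary \ref{cor:lbt} says that $h_i(\Sigma)-\binom ni$ is even and nonnegative. This is Stanley's refinement \cite{Sta87} of the B\'ar\'any--Lov\'asz bound \cite{BL}. Now let $G=(\Z/2)^2$, with $V^G=0$. Let $K_1,K_2,K_3$ be the subgroups of order two, and $n_j=\dim V^{K_j}$. The corollary gives the coefficientwise inequality
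\[
h_\Sigma(t)-(1+t)^n\ \ge\ \sum_{j=1}^3(1+t)^{n-n_j}\bigl(h_{K_j}(t)-(1+t)^{n_j}\bigr).
\]
So the amounts by which the three fixed fans exceed a cross-polytope must be added together. Equality holds for the product of $\Sigma^{K_1}$ with the fans of two cross-polytopes.

\subsubsection{A group of order sixteen}
Theorem \ref{thm:main}(b) does not follow from the fact that $\chi_\Sigma$ is a character with nonnegative integer values. On $(\Z/2)^4$, consider the function equal to $48$ at the origin, to $16$ at $e_1,\dots,e_4$ and $e_1+\dots+e_4$, and to $0$ elsewhere. It is a character, with multiplicities $8$, $4$ and $0$. If it were a permutation character, the fixed sets of the five listed elements would be pairwise disjoint, because the sum of any two has no fixed point. That would require $80$ points.

\subsection{Further remarks}

Lower bounds for polytopes with symmetry groups of prime power order were obtained by Adin \cite{Adin} and Jorge \cite{Jorge}, following Stanley's use of characters. The character formula that we start from is due to Stembridge; Gui \cite{Gui} extended it to actions that are not proper. The integers $\ell_J$ are values of Stanley's local $h$-polynomials \cite{Sta92} when $V^W=0$. Our modular tool is the Brauer construction for permutation modules, developed by Brou\'e \cite{Broue}, with a splitting criterion found in Bouc \cite{Bouc}. Symonds \cite{Sym} has studied group actions on graded modules over polynomial rings by related methods.

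The method has two limitations, and these are why we fall short of the general question. It works at one prime at a time, which explains the condition on Sylow subgroups. It also needs a permuted system of parameters in characteristic $p$, which we construct only for regular actions of abelian groups.

Section \ref{sec:proper} recalls the character formula and treats free actions. Section \ref{sec:refl} treats reflection groups. Section \ref{sec:brauer} proves the splitting result, and Section \ref{sec:abelian} applies it to abelian groups. Section \ref{sec:three} deals with dimension at most three.

\section{Proper actions}\label{sec:proper}

This section computes the character of a proper action. We write $\Sigma^g$, $h_g$, $f(g)$ when $K=\langle g\rangle$. We use throughout that the Stanley--Reisner ring of a triangulated sphere is Cohen--Macaulay over any field \cite[Chapter II]{Sta96}.

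\subsection{The character}

Properness means that the fixed loci are subfans.

\begin{lemma}[cf.\ {\cite[Theorem 1.4]{Ste}}]\label{lem:char}
Suppose that the action is proper, and let $K\le G$. Then $\Sigma^K$ is a complete fan in $V^K$, and the nonzero monomials of the Stanley--Reisner ring fixed by $K$ are those supported on $\Sigma^K$. For $g\in G$,
\begin{equation}\label{eq:graded}
\sum_i\tr\bigl(g\mid A^i(\Sigma)\bigr)t^i=h_g(t)\,\det(1-tg\mid V/V^g).
\end{equation}
In particular
\begin{equation}\label{eq:char}
\chi_\Sigma(g)=f(g)\,\det(1-g\mid V/V^g).
\end{equation}
\end{lemma}

\begin{proof}
The smallest cone containing a point of $V^K$ is $K$-stable, and so is the support of a $K$-fixed monomial. By (P), both lie in $V^K$. This proves the first two claims. The ring $\R[\Sigma]$ is free over $\Sym V^*$, so it is isomorphic to $A(\Sigma)\otimes\Sym V^*$ as a graded representation. The graded trace of $g$ is $h_g(t)/(1-t)^{\dim V^g}$ on $\R[\Sigma]$, and $1/\det(1-tg\mid V)$ on $\Sym V^*$. Dividing gives \eqref{eq:graded}.
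\end{proof}

\subsection{Free actions}

If $g$ preserves a lattice $N\subset V$ and $V^g=0$, then $g$ has exactly $\det(1-g)$ fixed points on the torus $V/N$. For free actions this accounts for all the non-free orbits.

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
We may assume $n\ge1$. Let $\Omega\subset V/N$ be the finite set of points with nontrivial stabilizer, and let $\pi_\Omega$ be its permutation character. By \eqref{eq:char}, the virtual character $\chi_\Sigma-\pi_\Omega$ vanishes away from the identity. So it is $m$ times the regular character, for some $m\in\Z$. Since $V^H=0$ for every nontrivial subgroup $H$, Frobenius reciprocity gives $\langle\pi_\Omega,\chi_V\rangle=0$. Hence $mn=\langle\chi_\Sigma,\chi_V\rangle\ge0$.
\end{proof}

\section{Reflection groups}\label{sec:refl}

Here we compare $\Sigma$ with the reflection arrangement of $W$. By Lemma \ref{lem:char}, the relative interior of a cone of $\Sigma$ either lies in a given reflecting hyperplane or misses it. So each closed face of the arrangement is a union of cones of $\Sigma$. These faces all contain $V^W$, which may be nonzero.

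\begin{proof}[Proof of Theorem \ref{thm:refl}]
We first show that $\ell_J\ge0$. Identify $\tau_J$ linearly with $\R_{\ge0}^d\times V^W$. Reflecting its subdivision in the $d$ coordinate hyperplanes gives a complete simplicial fan $\Sigma'$ in $\R^d\times V^W$, with a proper action of $(\Z/2)^d$. The elements of this group correspond to the sets $J'\supseteq J$. The element corresponding to $J'$ changes $j=|J'\smallsetminus J|$ signs, and its fixed fan has $2^{d-j}a_{J'}$ maximal cones. By \eqref{eq:char} its trace on $A(\Sigma')$ is $2^da_{J'}$. Therefore $\ell_J$ is the multiplicity of the determinant character in $A(\Sigma')$, and is nonnegative.

Next we prove the formula. Each face $\tau$ of the arrangement is $W$-conjugate to a unique $\tau_J$; put $\ell(\tau)=\ell_J$. The stabilizer $W_\tau$ is conjugate to $W_J$ and fixes $\tau$ pointwise. By inclusion--exclusion, the number of cones of $\Sigma$ of full dimension in $\tau$ is $\sum_{\tau'\subseteq\tau}\ell(\tau')$. For $g\in W$, the space $V^g$ is the union of the $g$-stable faces. Summing over those of full dimension gives
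\[
f(g)=\sum_{g\tau=\tau}\ell(\tau)\,f_\tau(g),
\]
where $f_\tau(g)$ counts the faces of full dimension in $V^g$ that contain $\tau$. These faces correspond to the maximal cones of the $g$-fixed part of the Coxeter fan of $W_\tau$ in $V/\operatorname{span}\tau$. Let $\chi_\tau$ be the character of that fan. Multiplying by $\det(1-g\mid V/V^g)$ and using \eqref{eq:char} on both sides, we get
\[
\chi_\Sigma(g)=\sum_{g\tau=\tau}\ell(\tau)\chi_\tau(g).
\]
Grouping the faces into orbits gives the stated sum of induced characters.
\end{proof}

The remaining input is the smooth projective case.

\begin{thm}[{\cite[Theorem 1.2]{GQSX}}]\label{thm:smooth}
Let a finite group act by lattice automorphisms on the fan of a smooth projective toric variety. Then the total cohomology is a permutation representation.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) and Corollary \ref{cor:gong}]
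If $W$ is crystallographic, the Coxeter fan of each $W_J$ is smooth and projective for the coweight lattice. So $\chi_J$ is a permutation character, by Theorem \ref{thm:smooth} or by \cite{Ste}. Theorem \ref{thm:refl} now gives (a).

In the situation of the corollary, no reflecting hyperplane meets the interior of a maximal cone, since the reflection would then fix the corresponding vertex. So every cone lies in a closed chamber, and the action is proper. This settles the crystallographic case. Otherwise some product $g$ of two simple reflections has order $m\notin\{1,2,3,4,6\}$. Then $\chi_\Sigma(g)=f(g)(2-2\cos(2\pi/m))$ is irrational.
\end{proof}

\section{Permutation modules in characteristic $p$}\label{sec:brauer}

This section gives a criterion for a free module with a group action to be a tensor product equivariantly. Let $k$ be an algebraic closure of $\mathbb F_p$. Let $\Gamma=P\times C$ be a finite abelian group, where $P$ is a $p$-group and $|C|$ is prime to $p$. Call a finite-dimensional $k\Gamma$-module a \emph{$p$-permutation module} if it has a basis permuted by $P$. For graded modules we require this in each degree. The modules $k[P/K]$ are indecomposable, so by the Krull--Schmidt theorem a direct summand of a $p$-permutation module is again one.

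\subsection{Brauer quotients}

The Brauer quotient is a functorial substitute for the set of fixed basis vectors. For $K\le P$ it is the $kC$-module
\[
M(K):=M^K\Big/\sum_{K'\lneq K}\operatorname{Tr}_{K'}^K M^{K'}.
\]
If $\Omega$ is a basis of $M$ permuted by $P$, then the image of $\Omega^K$ is a basis of $M(K)$; see \cite{Broue}. It follows that for $p$-permutation modules the natural maps
\begin{equation}\label{eq:brauer}
M(K)\otimes M'(K)\to(M\otimes M')(K),\qquad M^*(K)\to M(K)^*
\end{equation}
are isomorphisms. The Brauer quotient of an algebra is an algebra, and likewise for modules over it. We include the short proof of the following known criterion.

\begin{lemma}\label{lem:split}
Let $u:M\to M'$ be a map of $p$-permutation modules such that $u(K)$ is injective for all $K\le P$. Then $u$ is a split injection of $k\Gamma$-modules.
\end{lemma}

\begin{proof}
By \eqref{eq:brauer}, the transpose $u^*$ is surjective on all Brauer quotients. It commutes with traces, so by induction on $|K|$ it is surjective on $K$-fixed vectors for every $K$. Now $M^*$ is a sum of modules $k[P/K]$, and $\operatorname{Hom}_P(k[P/K],-)$ is the functor of $K$-fixed vectors. Hence $u^*$ has a $P$-linear section. Its transpose is a $P$-linear retraction of $u$, which we average over $C$.
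\end{proof}

\subsection{Splitting a free module}

Freeness of all the Brauer quotients lets us choose generators equivariantly.

\begin{prop}\label{prop:split}
Let $R=\bigoplus_{d\ge0}R_d$ be a commutative graded algebra with $R_0=k$, and let $S=\bigoplus_{d\ge0}S_d$ be a graded $R$-module. Suppose that $\Gamma$ acts compatibly on both, making them $p$-permutation modules, and that $S(K)$ is a free $R(K)$-module for every $K\le P$. Then there is a graded $p$-permutation submodule $B\subset S$ such that multiplication $B\otimes R\to S$ is an isomorphism.
\end{prop}

\begin{proof}
We construct $B$ degree by degree. Suppose that $B_{<d}$ has been chosen so that the multiplication map $u:B_{<d}\otimes R\to S$ is bijective in degrees less than $d$. By \eqref{eq:brauer} we obtain $R(K)$-linear maps
\[
u(K):B_{<d}(K)\otimes R(K)\to S(K),
\]
also bijective in degrees less than $d$. So a homogeneous basis of $B_{<d}(K)$ remains linearly independent in $S(K)/R(K)_+S(K)$. Since $S(K)$ is graded and free, its image is part of an $R(K)$-basis. Thus $u(K)$ is injective in every degree.

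By Lemma \ref{lem:split}, the degree $d$ part of $u$ is a split injection. Let $B_d$ be a $\Gamma$-stable complement of its image. It is a summand of $S_d$, and hence a $p$-permutation module. This completes the inductive step.
\end{proof}

\section{Abelian groups}\label{sec:abelian}

We now apply Proposition \ref{prop:split} to an enlarged Stanley--Reisner ring. Until Subsection \ref{ss:orbits}, $\Gamma=P\times C$ is as in Section \ref{sec:brauer}, with $C$ cyclic. We assume that $\Gamma$ preserves a lattice in $V$ and acts regularly on $\Sigma$. The action need not be faithful. Identify $k^\times$ with the complex roots of unity of order prime to $p$, so that $kC$-modules have complex-valued (Brauer) characters.

\subsection{A permuted system of parameters}

The parameters are indexed by cyclic quotients of $P$. Decompose the rational form of $V$ into irreducible summands $U$. The complexification of each $U$ is a Galois orbit of characters of $\Gamma$. We divide it into \emph{blocks}
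\[
V_b=\bigoplus_\alpha\alpha\otimes\psi_b,
\]
where $\psi_b$ is a character of $C$, and $\alpha$ runs over the faithful characters of a cyclic quotient $Y_b$ of $P$. Let $\Gamma_b$ be the kernel of the action on $V_b$. For any subgroup $H\le\Gamma$,
\begin{equation}\label{eq:blocks}
V^H\otimes\mathbb C=\bigoplus_{H\le\Gamma_b}V_b .
\end{equation}
If $Y_b\neq1$, let $Z_b$ be its quotient by the subgroup of order $p$, with projection $a\mapsto\bar a$. If $Y_b=1$, let $Z_b=\emptyset$. In both cases $\dim V_b=|Y_b|-|Z_b|$.

Define graded algebras, with all variables in degree one, by
\[
R=k[\,y_{b,a}: a\in Y_b\,],\qquad S=k[\Sigma]\otimes k[\,z_{b,a}:a\in Z_b\,],
\]
where $b$ runs over all blocks. An element $g=(u,c)\in P\times C$ acts by
\[
x_\rho\mapsto x_{g\rho},\qquad y_{b,a}\mapsto\psi_b(c)\,y_{b,ua},\qquad z_{b,a}\mapsto\psi_b(c)\,z_{b,ua}.
\]
The group $P$ permutes the monomials, so $R$ and $S$ are $p$-permutation modules.

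\begin{lemma}\label{lem:sop}
There is a $\Gamma$-equivariant homomorphism of graded algebras $R\to S$ that makes $S$ a finite $R$-module.
\end{lemma}

\begin{proof}
Consider homomorphisms of the form
\[
y_{b,a}\mapsto\theta_{b,a}:=z_{b,\bar a}+\sum_\rho\lambda_{b,a}(\rho)\,x_\rho ,
\]
where the first term is omitted if $Z_b=\emptyset$. We require that $\lambda_{b,a}(\rho)=0$ unless the stabilizer $\Gamma_\rho$ lies in $\Gamma_b$. Equivariance is the condition
\[
\lambda_{b,ua}(g\rho)=\psi_b(c)^{-1}\lambda_{b,a}(\rho)\qquad\text{for all }g=(u,c).
\]
Let $\Lambda$ be the vector space of such coefficient systems. Since $\Gamma_b$ acts trivially on the variables of the block $b$, the permitted coefficients can be prescribed freely at one ray in each orbit.

Put $N_b=k^{Y_b}/k^{Z_b}$, where functions on $Z_b$ are pulled back to $Y_b$, and put $N_b=k$ if $Z_b=\emptyset$. Then $\dim N_b=\dim V_b$. Let $\lambda(\rho)\in\bigoplus_bN_b$ be the class of the coefficient vector at $\rho$. The spectrum of $S$ is a union of linear spaces, one for each maximal cone $\sigma$. On the space belonging to $\sigma$, the equations $\theta_{b,a}=0$ determine $z$ from $x$, and they imply
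\[
\sum_{\rho\subset\sigma}x_\rho\lambda(\rho)=0.
\]
So by the Nullstellensatz and the graded Nakayama lemma, it suffices to make $\{\lambda(\rho):\rho\subset\sigma\}$ a basis for every $\sigma$.

Fix $\sigma$. Choose a basis of each $V_b$ and of each $N_b$, and a bijection between the two. The vectors $v_\rho$, $\rho\subset\sigma$, have nonzero determinant. A nonzero term in its expansion matches the rays of $\sigma$ with the chosen basis vectors. By \eqref{eq:blocks}, each $\rho$ is matched with a vector from a block satisfying $\Gamma_\rho\le\Gamma_b$. By (R), the rays of $\sigma$ lie in distinct orbits. So we may prescribe each $\lambda(\rho)$ to be the corresponding basis vector of $N_b$.

Hence $\det(\lambda(\rho))_{\rho\subset\sigma}$ is a nonzero polynomial on $\Lambda$. There are finitely many cones and $k$ is infinite, so some point of $\Lambda$ works for all of them.
\end{proof}

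\subsection{The Brauer quotients}

The indexing sets were chosen so that $R(K)$ and $S(K)$ have the same dimension for every $K$.

\begin{lemma}\label{lem:free}
For every $K\le P$, the $R(K)$-module $S(K)$ is free of finite rank.
\end{lemma}

\begin{proof}
In both $R$ and $S$, the $K$-fixed monomials span a subalgebra that maps isomorphically onto the Brauer quotient. Thus $R(K)$ is the polynomial ring on the products of the variables $y_{b,a}$ over the $K$-orbits in the sets $Y_b$. By Lemma \ref{lem:char}, $S(K)$ is the tensor product of $k[\Sigma^K]$ with the polynomial ring on the orbit products of the $z_{b,a}$. In particular it is Cohen--Macaulay.

If $K$ acts trivially on $Y_b$, then $|Y_b/K|-|Z_b/K|=\dim V_b$. Otherwise its image contains the subgroup of order $p$, and $|Y_b/K|=|Z_b/K|$. By \eqref{eq:blocks}, the rings $R(K)$ and $S(K)$ therefore have the same Krull dimension.

By Lemma \ref{lem:sop} and Noether's finiteness theorem, $S$ is finite over the Noetherian ring $R^K$. So its submodule $S^K$ is finite over $R^K$, and $S(K)$ is finite over $R(K)$. The generators of $R(K)$ thus form a homogeneous system of parameters in a Cohen--Macaulay ring, and freeness follows.
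\end{proof}

Proposition \ref{prop:split} now gives a finite-dimensional graded $p$-permutation module $B$ with $B\otimes R\cong S$. By \eqref{eq:brauer}, we have $B(K)\otimes R(K)\cong S(K)$ as graded $kC$-modules.

\begin{lemma}\label{lem:trace}
Let $K\le P$, $c\in C$ and $H=K\times\langle c\rangle$. The graded character of $c$ on $B(K)$ is
\begin{equation}\label{eq:B}
h_H(t)\prod_{U}\det(1-t\,g_U\mid U).
\end{equation}
The product is over the irreducible rational summands on which $H$ acts nontrivially, and $g_U$ is a generator of the cyclic image of $H$ in $GL(U)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:char}, the graded character of $c$ on $k[\Sigma^K]$ is $h_H(t)/(1-t)^{\dim V^H}$. Dividing the character of $S(K)$ by that of $R(K)$ leaves in addition one factor
\[
F_b=\prod_{O\in Y_b/K}\bigl(1-s^{|O|}\bigr)\Big/\prod_{O\in Z_b/K}\bigl(1-s^{|O|}\bigr),\qquad s=\psi_b(c)\,t,
\]
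for each block. Let $r$ be the order of the image of $K$ in $Y_b$, and let $u\in K$ generate that image. If $r=1$, then $F_b=(1-s)^{\dim V_b}$. If $r>1$, then
\[
F_b=\Bigl(\frac{1-s^r}{1-s^{r/p}}\Bigr)^{|Y_b|/r}=\prod_{\zeta}(1-\zeta s)^{|Y_b|/r},
\]
where $\zeta$ runs over the primitive $r$-th roots of unity. In both cases $F_b=\det(1-t(u,c)\mid V_b)$.

The blocks fixed by $H$ cancel the denominator $(1-t)^{\dim V^H}$. All blocks in one summand $U$ have the same kernel, so we can use the same $u$ for them and take $g_U=(u,c)$. Any other generator has the same characteristic polynomial, because $U$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graded}, Theorem \ref{thm:main}(b) and Corollary \ref{cor:lbt}]
Take $\Gamma=P=G$, and let $\Omega_i$ be a permuted basis of $B_i$. Then $\sum_i|\Omega_i^K|\,t^i$ is given by \eqref{eq:B} with $H=K$. For $K=\langle g\rangle$ this is the right-hand side of \eqref{eq:graded}. So $A^i(\Sigma)$ and $\R[\Omega_i]$ have the same character.

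An elementary abelian $2$-group is diagonalizable, so it preserves a lattice, and its proper actions are regular by Example \ref{ex:regular}. For such a group \eqref{eq:B} equals $(1+t)^{n-\dim V^K}h_K(t)$. The M\"obius function of the subgroup lattice is $\mu(1,K)=(-1)^{r(K)}2^{\binom{r(K)}2}$. By M\"obius inversion, the coefficient of $t^i$ in Corollary \ref{cor:lbt} is the number of points of $\Omega_i$ with trivial stabilizer. These points form free orbits.
\end{proof}

\subsection{Counting orbits}\label{ss:orbits}

When $C\ne1$, the module $B$ need not have a basis permuted by all of $\Gamma$. We build the required set from its fixed point counts instead.

Let $\Gamma$ be any finite abelian group that preserves a lattice and acts properly on $\Sigma$. For $H\le\Gamma$, let $\delta_V(H)$ be the value at $t=1$ of the product over $U$ in \eqref{eq:B}. If $T_U$ is the quotient of $U\otimes\R$ by an invariant lattice, the factor belonging to $U$ is $|T_U^H|$. The number $\delta_V(H)$ depends only on the action of $H$ on $V$. Define
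\[
\varphi(H)=\delta_V(H)f(H),\qquad \nu(\Gamma,\Sigma)=\sum_{H\le\Gamma}\mu(1,H)\,\varphi(H).
\]
By \eqref{eq:char}, $\varphi(\langle g\rangle)=\chi_\Sigma(g)$.

\begin{lemma}\label{lem:nu}
Suppose that $\Gamma$ is cyclic, or that it acts regularly and has at most one non-cyclic Sylow subgroup. Then $\nu(\Gamma,\Sigma)$ is a nonnegative multiple of $|\Gamma|$.
\end{lemma}

\begin{proof}
Let $\psi$ be a faithful character of a cyclic group. The sum of $\bar\psi$ over the generators of a subgroup $C'$ is $\mu(1,C')$. In the first case this gives $\nu=|\Gamma|\langle\chi_\Sigma,\psi\rangle$.

In the second case write $\Gamma=P\times C$ as above, and let $\psi$ be a faithful character of $C$. The $\psi$-eigenspace of $B$ is a direct summand, so it has a basis $\Omega$ permuted by $P$. By Lemma \ref{lem:trace},
\[
|\Omega^K|=\frac1{|C|}\sum_{c\in C}\bar\psi(c)\,\varphi(K\times\langle c\rangle)=\frac1{|C|}\sum_{C'\le C}\mu(1,C')\,\varphi(K\times C').
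\]
The subgroup lattice of $\Gamma$ is the product of those of $P$ and $C$. Hence $\nu/|C|=\sum_K\mu(1,K)|\Omega^K|$. This is the number of points of $\Omega$ with trivial stabilizer in $P$, which is a nonnegative multiple of $|P|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
For $H\le G$ put $n_H=\sum_{K\ge H}\mu(H,K)\varphi(K)$. It suffices to show that $n_H$ is a nonnegative multiple of $[G:H]$. Indeed, take $n_H/[G:H]$ copies of $G/H$ for each $H$. The resulting set has $\sum_{H\ge K}n_H=\varphi(K)$ points fixed by $K$, so its character is $\chi_\Sigma$.

Let $\Omega_H$ be the product of the finite sets $T_U^H$ over the summands $U$ on which $H$ acts nontrivially. For $K\ge H$ we have $\delta_V(K)=\delta_{V^H}(K)\,|\Omega_H^K|$. Therefore
\[
n_H=\sum_{\omega\in\Omega_H}\ \sum_{H\le K\le G_\omega}\mu(H,K)\,\delta_{V^H}(K)f(K)=\sum_{\omega\in\Omega_H}\nu(G_\omega/H,\Sigma^H).
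\]
The action of $G_\omega/H$ on $\Sigma^H$ satisfies the hypothesis of Lemma \ref{lem:nu}. So the $G$-orbit of $\omega$ contributes a nonnegative multiple of $[G:G_\omega][G_\omega:H]=[G:H]$.
\end{proof}

\begin{rem}\label{rem:cyclic}
With the first case of Lemma \ref{lem:nu}, the same argument recovers Browder's theorem for all proper actions of cyclic groups.
\end{rem}

\section{Dimension at most three}\label{sec:three}

In low dimensions the character depends only on the set of rays, and we can compare $\Sigma$ with a smooth fan.

\begin{proof}[Proof of Theorem \ref{thm:main}(e)]
We may assume that $G$ acts faithfully. If $n\le2$, then $G$ is cyclic or generated by reflections, so Remark \ref{rem:cyclic} or part (a) applies.

Let $n=3$, and let $\pi_\Sigma$ be the permutation character on the rays. The character of $A^1(\Sigma)$ is $\pi_\Sigma-\chi_V$, so Poincar\'e duality gives
\[
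\chi_\Sigma=2\,(1+\pi_\Sigma-\chi_V).
\]
By Theorem \ref{thm:smooth}, it is enough to find an invariant fan $\Sigma_0$ in $V$, smooth and projective for some invariant lattice, whose $G$-set of rays embeds in that of $\Sigma$. By Lemma \ref{lem:char}, both halves of every rotation axis of $G$ are rays of $\Sigma$, and every mirror carries a complete subfan.

Of the $32$ crystallographic point groups, ten are cyclic and ten more are generated by reflections. In Schoenflies notation, $C_{2h}$ and $D_2$ are elementary abelian $2$-groups. The remaining ten are handled as follows.

\begin{enumerate}
\item The groups $D_3$, $D_4$, $D_6$, $T$ and $O$ are the rotation subgroups of Weyl groups of rank three. Take $\Sigma_0$ to be the Coxeter fan. All of its rays lie on rotation axes of $G$.

\item For $T_h$, take the fan of $(\PP^1)^3$ blown up at its eight torus-fixed points. Its rays are the six coordinate rays and the eight diagonal rays. Again all lie on rotation axes.

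\item For $C_{4h}$ and $C_{6h}$, take the fan of $\PP^1\times X'$, where $X'$ is $\PP^1\times\PP^1$ and the del Pezzo surface of degree six respectively. Its rays are the two halves of the rotation axis and one orbit $G/\langle s\rangle$, where $s$ is the reflection. Any ray of $\Sigma$ in the mirror supplies such an orbit.

\item For $D_{md}$ with $m=2,3$, take the Coxeter fan of $I_2(2m)\times A_1$. Its two vertical rays and $2m$ of its horizontal rays lie on rotation axes of $G$. The other $2m$ rays form an orbit $G/\langle s\rangle$, where $s$ is the reflection in a vertical mirror of $G$. This mirror contains a non-vertical ray of $\Sigma$. That ray lies on no rotation axis of $G$, so its stabilizer is $\langle s\rangle$. \qedhere
\end{enumerate}
\end{proof}

\end{document}
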